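\documentclass[pra,twocolumn,amsmath,amssymb]{revtex4}
\newcommand{\ket}[1]{\left|#1\right>}
\newcommand{\beq}{\begin{equation}}
\newcommand{\eeq}{\end{equation}}
\newcommand{\bea}{\begin{eqnarray}}
\newcommand{\eea}{\end{eqnarray}}
\newcommand{\nn}{\nonumber}
\newcommand{\cE}{{\cal E}}
\newtheorem{theorem}{Theorem}

\begin{document}

\title{Exactly solvable two-level quantum systems at all coupling strengths and the robust quantum speed limit}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Reverse engineering solves a driven two-level system at one value of the transverse coupling. This paper considers a family of sweeps that is solvable at all values at once and proves that it is universal: at any finite set of couplings, and to any finite order around them, it reproduces the evolution of an arbitrary drive and takes no longer. The fastest population transfer whose error amplitude is of order $n$ in a coupling error is determined for every $n$. Its duration, in units of the inverse coupling, lies between $2Ln$ and $2L(n+1)$, where $L=0.6627\ldots$ is the Laplace limit. A duration $4Ln+O(\log n)$ suffices for every gate and is necessary for NOT. The Landau-Zener interference pattern of the optimal transfers is obtained exactly as a function of the gap.
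\end{abstract}

\maketitle

\section{Introduction}

The Landau-Majorana-St\"uckelberg-Zener (LMSZ) sweep \cite{Shevchenko} and the Rosen-Zener pulse \cite{RosenZener} owe much of their usefulness to the fact that one waveform is solved for every size of the gap. In an experiment the gap, or the Rabi frequency, drifts in time and varies across a sample. A control is therefore judged by its response over a range of couplings as well as by its speed.

Extending earlier work with Das Sarma \cite{BarnesDasSarma}, Barnes \cite{Barnes} showed how to produce unlimited numbers of solvable two-level Hamiltonians. One prescribes the transverse field, of magnitude $\beta$, and an auxiliary angle $\chi$. The longitudinal field and the evolution follow, and the constraint $|\dot\chi|\le\beta$ expresses the quantum speed limit (QSL). The solution is tied to one coupling, however: it is generally lost if $\beta$ is rescaled while the longitudinal field is kept. Later reverse-engineering schemes treat such errors order by order \cite{Daems,BarnesWang,SCQC}. The fastest robust controls are known analytically when the first-order error is canceled \cite{VanDamme,Dridi,Fresse}, and numerically through third order \cite{VanDamme,Cao}, where the duration was seen to grow about linearly. Recent general lower bounds concern first-order cancellation \cite{ZengDeng,Balada}. Composite sequences reach all orders \cite{Torosov,LYC}, but the known optimality results count pulses of a fixed angle and do not minimize the duration. To my knowledge, neither the optimum at general order nor its rate of growth has been determined.

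In this paper, I keep the freedom to prescribe the transverse field and remove the restriction to one coupling. The sweeps that I use are the finite-gap potentials of soliton theory \cite{Belokolos,GesztesyHolden}, whose elliptic members have already been applied to two-level systems \cite{Gangopadhyay,Bezvershenko}. Their solvability (Theorem~\ref{t1}) is thus known in substance. The new results are that these sweeps can replace any drive at no cost in time (Theorems~\ref{t2} and \ref{t3}), and that they yield the QSL for an uncertain coupling at all orders (Theorems~\ref{t4} and \ref{t5}). The idea of designing the response as a function of the coupling comes from quantum signal processing \cite{LYC,GSLW}. The link between extremal functions, Pell's equation and periodic potentials comes from approximation theory \cite{Sodin}.

\section{Hamiltonians solvable at all couplings}

Consider the Hamiltonian
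\beq
H=\lambda\,[b_x(t)\sigma_x+b_y(t)\sigma_y]+b_z(t)\sigma_z,\label{ham}
\eeq
where the constant $\lambda$ is the ratio of the true coupling to the nominal one. Reference~\cite{Barnes} treats $\lambda=1$. A \emph{drive} is any triple of real integrable functions $b_k$ on $[0,T]$. Its evolution operator is $U(t,\lambda)$, with final entries $u_{jk}(\lambda)$ and transition probability $P=|u_{21}|^2$. Write $b_x+ib_y=\beta e^{i\varphi}$ with $\beta\ge0$, and let
\beq
B(t)=\int_0^t\beta\,dt',\qquad A=B(T).
\eeq
We call $A$ the area (the conventional pulse area is $2A$). For a prescribed $\beta$, least area means least time, and $T=A/\beta_0$ if $\beta=\beta_0$ is constant. As in Ref.~\cite{Barnes}, $b_z$ is unrestricted, so $z$ rotations cost no area.

The construction starts from an integer $d\ge0$ and three real polynomials in $\lambda$. Here $X$ is even and monic of degree $2d$, $Y$ is even of degree less than $2d$, and $Z$ is odd of degree less than $2d$. Their $3d$ free coefficients are chosen at will at $s=0$ and evolved by
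\beq
X'=-2qY,\quad Y'=2(qX-\lambda Z),\quad Z'=2\lambda Y,\label{flow}
\eeq
where a prime means $d/ds$ and $q(s)$ is the coefficient of $\lambda^{2d-1}$ in $Z$. These equations preserve the stated form of the polynomials. They are stationary equations of the modified Korteweg-de Vries hierarchy, integrable in terms of theta functions and their degenerations \cite{Belokolos,GesztesyHolden}. Now choose any $\beta$ and any differentiable $\varphi$, and set
\beq
b_z=\beta\,q(B(t))+\dot\varphi/2.\label{bz}
\eeq
We call the result a \emph{polynomial sweep} of degree $d$. Its field $b_z$ does not depend on $\lambda$.

\begin{theorem}\label{t1}
The function $q$ is bounded and real-analytic on the whole line, and $R(\lambda^2)=X^2+Y^2+Z^2$ is independent of $s$. Let $r=\sqrt R$ and $\Gamma=X\sigma_x+Y\sigma_y+Z\sigma_z$. Then
\bea
U(t,\lambda)&=&e^{-i\varphi(t)\sigma_z/2}\,V(B(t),\lambda)\,e^{i\varphi(0)\sigma_z/2},\nn\\
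V(s,\lambda)&=&S(s)\,e^{-i\Theta\sigma_x}S(0)^{-1},\label{evol}
\eea
where
\beq
S=\frac{r+\Gamma\sigma_x}{\sqrt{2r(r+X)}},\quad
\Theta=\lambda s+\int_0^s\frac{qZ}{r+X}\,ds'.\label{STheta}
\eeq
\end{theorem}

All proofs are in the appendix. Equation~(\ref{evol}) holds, with either sign of $r$, on any interval where $r(r+X)\ne0$. A zero of $r+X$ is passed by switching the sign, and the finitely many $\lambda$ with $r=0$ follow by continuity. The role of the angle of Ref.~\cite{Barnes} is played by $\cos2\chi=Z/r$, so one field $b_z$ now comes with a $\chi$ for each $\lambda$.

It might seem that solvability at all couplings makes these sweeps too special to be useful. The first main result is that nothing is lost by using them. Fix distinct couplings $\lambda_1,\dots,\lambda_k>0$ and orders $n_1,\dots,n_k$, and let $N=\sum_jn_j$. Call two drives \emph{equivalent} if their final evolution operators agree to $O((\lambda-\lambda_j)^{n_j})$ for every $j$, up to $\lambda$-independent $z$ rotations at the start and the end.

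\begin{theorem}\label{t2}
Every equivalence class contains a drive of least area. Up to $z$ rotations at its ends, each such drive is a polynomial sweep of degree $d\le N$.
\end{theorem}

The proof uses Pontryagin's principle, as do Refs.~\cite{VanDamme,Cao}. It also covers singular extremals, which were left unresolved in Ref.~\cite{Cao}.

The theorem gives uniform approximation on any window $|\lambda|\le\Lambda$. For every drive of area $A$ and every $N$, there is a polynomial sweep of degree at most $N$ and area at most $A$ whose evolution $\tilde U$, including the two $z$ rotations, satisfies
\beq
\|\tilde U(\lambda)-U(T,\lambda)\|\le\frac{4\,(A\Lambda/2)^{2N}}{(2N)!},\qquad|\lambda|\le\Lambda.\label{approx}
\eeq
This applies to every Hamiltonian of Ref.~\cite{Barnes}, and equally to drives that are discontinuous or have no known solution.

\section{Robust quantum speed limit}

Let $\cE_A$ be the set of entire functions with $|f(\lambda)|\le e^{A|{\rm Im}\,\lambda|}$. Call $f$ \emph{$A$-admissible} if it lies in $\cE_A$, is even, and has $|f(0)|=1$. The amplitude $u_{11}$ of any drive of area $A$ is $A$-admissible. The next theorem is a converse, and it lets us reverse-engineer from $f$ in place of $\chi$.

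\begin{theorem}\label{t3}
Let $A,\Lambda>0$ and let $f$ be $A$-admissible. There is a polynomial sweep of area $A'\le A$ with
\beq
1-P(\lambda)\le|f(\lambda)|^2\quad\hbox{for all }\lambda\in[-\Lambda,\Lambda].\label{dominate}
\eeq
It has $Z=0$ at $s=0$ and $q(s+A')=q(s)$, and for all real $\lambda$
\bea
V(A',\lambda)&=&\pm\left[\cos\theta-i\sin\theta\;\Gamma(0)/r\right],\label{mono}\\
\theta(\lambda)&=&A'\int_0^\lambda\frac{Q(\lambda'^2)}{\sqrt{R(\lambda'^2)}}\,d\lambda'.\label{theta}
\eea
Here $Q$ is a real monic polynomial of degree $d$, and $R$ is positive on the real line. In particular $P=\sin^2\theta$.
\end{theorem}

Taking $f=u_{11}$, we see that any drive can be replaced by a smooth, solvable one that is no slower and transfers at least as much population at \emph{every} coupling in the window. Moreover, a tolerance $1-P\le w(\lambda)$ on a bounded window can be met with area at most $A$ if and only if some $A$-admissible $f$ has $|f|^2\le w$ there. Admissibility therefore replaces the constraint $|\dot\chi|\le\beta$ when the coupling is uncertain.

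We now apply this to rapid passage. Let $A_n$ be the least area of a drive with
\beq
1-P(\lambda)=O\big((\lambda-1)^{2n}\big),\label{order}
\eeq
so that the error amplitude is canceled through order $n-1$. Let $L=0.66274\ldots$ be the positive zero of
\beq
\eta(y)=\sqrt{1+y^2}+\ln\frac{y}{1+\sqrt{1+y^2}}.\label{eta}
\eeq
This number is known from Kepler's equation as the Laplace limit.

\begin{theorem}\label{t4}
For each $n\ge1$ there is exactly one pair $(A,R)$, with $A>0$ and $R$ a positive monic polynomial of degree $2n-2$, such that
\beq
\theta(\lambda)=A\int_0^\lambda\frac{(\lambda'^2-1)^{n-1}}{\sqrt{R(\lambda'^2)}}\,d\lambda'\label{thetan}
\eeq
has $|\theta(1)|=\pi/2$ and $\cos\theta$ extends to an entire function with only real zeros. This $A$ equals $A_n$. It is attained by the sweep of degree $n-1$ that starts from
\beq
X+iY=\prod_j(\lambda^2-z_j),\qquad Z=0,\label{seed}
\eeq
where $z_j$ are the roots of $R$ in the upper half-plane. Every optimal drive has $P=\sin^2\theta$ at all $\lambda$. Furthermore,
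\beq
2Ln\le A_n\le2L(n+1).\label{laplace}
\eeq
\end{theorem}

For $n=1$ we have $R=1$, $q=0$ and $A_1=\pi/2$, which is the QSL of Refs.~\cite{Barnes,Hegerfeldt}. For $n=2,3,4$, Van Damme \emph{et al.} \cite{VanDamme} report $2A_n/\pi=1.86$, $2.71$ and $3.56$. These values obey Eq.~(\ref{laplace}), which proves the linear growth they observed and fixes its slope at $4L/\pi=0.8438\ldots$. The theorem also certifies global optimality: a candidate with the stated properties cannot be beaten by any drive.

For a gate $G\in SU(2)$, let $A_n(G)$ be the least area of a drive with $U(T,\lambda)=G+O((\lambda-1)^n)$.

\begin{theorem}\label{t5}
The area $A_n(G)$ is attained by a polynomial sweep of degree at most $n$, with $z$ rotations at its ends. As $n\to\infty$,
\bea
A_n(G)&\le&4Ln+O(\log n)\quad\hbox{uniformly in }G,\nn\\
A_n(i\sigma_x)&=&4Ln+O(\log n).\label{gates}
\eea
\end{theorem}

To leading order, then, no gate is slower than NOT, and NOT takes twice as long as population transfer. For comparison, the broadband composite sequences use $n$ $\pi$ pulses for transfer \cite{Torosov} and $2n-1$ for NOT \cite{LYC}, each of area $\pi/2$. In both cases polynomial sweeps are asymptotically shorter by the factor $4L/\pi$, and no drive achieves a smaller factor.

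\section{Pulse examples}

\subsection{Elliptic pulses}

For $d=1$, Eq.~(\ref{flow}) gives $X=\lambda^2+c-q^2/2$, $Y=q'/2$ and $Z=\lambda q$, where $c$ is a constant and
\beq
q''=4cq-2q^3.
\eeq
The solutions include the Rosen-Zener pulse $q=\omega\,{\rm sech}(\omega s)$ with $\omega^2=4c$, and Jacobi dn and cn waves. Equation~(\ref{seed}) with $n=2$ requires $q(0)=0$, which selects a cn wave that starts on resonance. This agrees with the pulse found in Refs.~\cite{VanDamme,Dridi,Fresse}. Theorem~\ref{t4} adds its response at every coupling:
\beq
P=\sin^2\int_0^\lambda\frac{A_2\,(\lambda'^2-1)\,d\lambda'}{\sqrt{(\lambda'^2+c)^2+q'(0)^2/4}}.
\eeq

\subsection{Pulses for a finite range of couplings}

The optimal sweep of order $n$ has $\cos\theta=(1-\lambda^2)^n\prod_k(1-\lambda^2/x_k)$ with all $x_k>1$ (see the appendix). Its error is therefore controlled beyond perturbation theory:
\beq
1-P\le|1-\lambda^2|^{2n},\qquad\lambda^2\le2.
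\eeq

If a uniform tolerance $1-P\le\epsilon$ on $[\lambda_1,\lambda_2]$ is wanted instead, we can take
\beq
f=\sqrt\epsilon\,\cos\!\Big(A\sqrt{\lambda^2-\lambda_1^2}\Big),\quad
A=\frac{\cosh^{-1}(\epsilon^{-1/2})}{\lambda_1}.
\eeq
This is a continuum version of the Chebyshev response of Ref.~\cite{YLC}. It is $A$-admissible, so Theorem~\ref{t3} supplies a bounded, analytic, solvable sweep that meets the tolerance with area at most $A$.

\section{LMSZ interferometry}

Take $\varphi=0$ and $\beta=\beta_0$, so that Eq.~(\ref{ham}) describes an anti-crossing with gap $2\lambda\beta_0$. The sweeps of Theorems~\ref{t3} and \ref{t4} begin and end at the anti-crossing. Sudden ramps from and to large $|b_z|$ turn them into passages without changing $P$, as in Refs.~\cite{Barnes,Hegerfeldt}. The least time for a passage that obeys Eq.~(\ref{order}) is thus $A_n/\beta_0$.

Since $q$ is periodic, the same sweeps can be left running to form an interferometer. Equation~(\ref{mono}) is a rotation about an axis in the $xy$ plane, so after $k$ periods
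\beq
P_k(\lambda)=\sin^2[k\,\theta(\lambda)].\label{fringes}
\eeq
In the interference formula of Ref.~\cite{Barnes}, each value of the gap requires its own waveform. Equation~(\ref{fringes}) gives the exact pattern that a single waveform produces as the gap is varied.

Tunneling is coherently destroyed, in the sense that $P_k=0$ for all $k$, exactly when $\theta$ is a multiple of $\pi$. At all other gaps $P_k$ averages to $1/2$. For the optimal sweep of order $n$ we have $\theta(\lambda)-\theta(1)=O((\lambda-1)^n)$. A gap error then shifts the phase of the $k$th passage only by $O(k(\lambda-1)^n)$.

\section{Conclusions}

Polynomial sweeps are solvable at all couplings and allow an arbitrary transverse field. They reproduce any two-level evolution to any finite order in the coupling with no loss of time. They also attain the speed limit for robust passage at every order, and the slope of that limit is twice the Laplace limit.

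These results assume that $b_z$ is unrestricted and free of error. For a given $n>1$, the conditions that fix $A_n$ are transcendental, and I have not solved them numerically. For a generic gate, Theorem~\ref{t5} gives only an upper bound, and the sharp slope remains open.

\appendix

\section{Proofs}

This appendix proves Theorems~\ref{t1}--\ref{t5}. We use the following standard facts \cite{Levin}.

(a) An entire function of exponential type at most $A$ that is bounded by 1 on the real axis lies in $\cE_A$.

(b) The set $\cE_A$ is compact under locally uniform convergence, and $f\in\cE_A$ implies $f'/A\in\cE_A$ (Bernstein's inequality).

(c) An entire function $F$ of order less than one with $F(0)=1$ equals $\prod_k(1-x/x_k)$, taken over its zeros. An entire quotient of functions of order less than one has order less than one. A function of order less than one that grows at most polynomially on a line is a polynomial.

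Write $U=\exp(-i\sigma_z\int_0^tb_z\,dt')W$ and use $s=B(t)$ as the time variable. Then
\beq
W'=-i\lambda\,(\mathbf v\cdot\boldsymbol\sigma)W,\label{W}
\eeq
where $\mathbf v$ is the horizontal unit vector with azimuth $\vartheta=\varphi-2\int_0^tb_z\,dt'$. Hence $U$ is entire in $\lambda$, $\|U\|\le e^{A|{\rm Im}\,\lambda|}$, and $\sigma_zU(\lambda)\sigma_z=U(-\lambda)$. It follows that $u_{11}$ is $A$-admissible and $u_{21}$ is odd.

Conversely, any measurable horizontal $\mathbf v$ on $[0,A]$ with $|\mathbf v|\le1$ is a drive of area at most $A$. These controls form a weak-$*$ compact set. By the Dyson series, $W$ depends continuously on $\mathbf v$ in this topology, locally uniformly in $\lambda$.

\subsection{Exact solution}

Let $h=\lambda\sigma_x+q\sigma_z$. Equations~(\ref{ham}) and (\ref{bz}) give $V'=-ihV$, and Eq.~(\ref{flow}) reads $\Gamma'=-i[h,\Gamma]$. Thus $\Gamma$ is a dynamical invariant \cite{Lewis}: $\Gamma(s)V=V\Gamma(0)$, and $\Gamma^2=R$ is constant. This bounds $X,Y,Z$ at each real $\lambda$, and hence bounds their coefficients. The polynomial flow (\ref{flow}) is therefore global and analytic.

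We have $\Gamma S=rS\sigma_x$ and $\det S=1$. So $S(s)^{-1}VS(0)$ commutes with $\sigma_x$ and has unit determinant, and it equals $e^{-i\Theta\sigma_x}$ for some $\Theta$. In the eigenbasis $\ket\pm$ of $\sigma_x$, the solution $\psi=VS(0)\ket+=e^{-i\Theta}S\ket+$ has
\beq
\psi_+=e^{-i\Theta}\sqrt{\frac{r+X}{2r}},\qquad\frac{\psi_-}{\psi_+}=\frac{Z-iY}{r+X}.
\eeq
Inserting this in $i\psi_+'=\lambda\psi_++q\psi_-$ and using $X'=-2qY$ gives $\Theta'=\lambda+qZ/(r+X)$. This proves Theorem~\ref{t1}.

The calculation also holds for complex $\lambda$. Near infinity, the branch $r\sim\lambda^{2d}$ is single-valued and even, and at fixed $s$
\beq
S=1+O(1/\lambda),\qquad\Theta=\lambda s+O(1/\lambda).\label{large}
\eeq

\subsection{Universality}

A drive of least area exists by compactness of the controls and of the $z$ rotations. Suppose that its area is positive. It is then a time-optimal trajectory of Eq.~(\ref{W}) under the constraint $|\mathbf v|\le1$, and it has $|\mathbf v|=1$. The state space is the Lie group of $SU(2)$-valued Taylor expansions at the $\lambda_j$, taken modulo $(\lambda-\lambda_j)^{n_j}$.

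Let $\Pi=\prod_j(\lambda^2-\lambda_j^2)^{n_j}$. The Lie algebra can be identified with the real vector polynomials $\boldsymbol\xi$ modulo $\Pi$ whose horizontal part is odd and whose $z$ part is even. Its dual consists of the real vector polynomials $\mathbf p$ of degree less than $2N$ with the opposite parities. The pairing $\langle\mathbf p,\boldsymbol\xi\rangle$ is the sum of the residues of $\mathbf p\cdot\boldsymbol\xi/\Pi$, which is nondegenerate and invariant under the group.

For a right-invariant system, Pontryagin's principle \cite{Agrachev} provides a nonzero covector that is transported by the group action and whose pairing with the generator is maximized by the control almost everywhere. Here this means that $\mathbf p'\equiv2\lambda\,\mathbf v\times\mathbf p$ modulo $\Pi$, and that $\mathbf v$ maximizes $\langle\mathbf p,\lambda\mathbf v\rangle$. Write
\beq
\mathbf p=\kappa\,\hat z\,\lambda^{2N-1}+\mathbf u\,\lambda^{2N-2}+\cdots,
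\eeq
where $\mathbf u$ is horizontal. Then $\langle\mathbf p,\lambda\mathbf v\rangle=\mathbf u\cdot\mathbf v$, so $\mathbf v\times\mathbf u=0$. This is also true in the singular case $\mathbf u=0$. Reducing modulo $\Pi$ gives
\beq
\mathbf p'=2\lambda\,\mathbf v\times\mathbf p-2\kappa\Pi\,\mathbf v\times\hat z.
\eeq
The coefficient of $\lambda^{2N-1}$ reads $\kappa'\hat z=2\mathbf v\times\mathbf u=0$. Therefore $\mathbf J=\lambda\mathbf p-\kappa\Pi\hat z$ satisfies
\beq
\mathbf J'=2\lambda\,\mathbf v\times\mathbf J\label{lax}
\eeq
identically in $\lambda$. The polynomial $\mathbf J$ has degree at most $2N-1$, an odd horizontal part and an even $z$ part. It is nonzero, since $\mathbf J=0$ would force $\kappa=0$ (set $\lambda=0$) and then $\mathbf p=0$.

Because $\mathbf J\cdot\mathbf J$ is conserved, so are the degree $D$ of $\mathbf J$ and the length of its leading coefficient $\mathbf e$. Rescale $\mathbf J$ so that $|\mathbf e|=1$. The $\lambda^{D+1}$ term of Eq.~(\ref{lax}) gives $\mathbf v=\varepsilon\mathbf e$ with $\varepsilon(s)=\pm1$. Hence $\mathbf e$ is horizontal and $D$ is odd.

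Equations~(\ref{W}) and (\ref{lax}) now say that $(W,\mathbf J)'$ is $\varepsilon(s)$ times an autonomous polynomial vector field. The endpoint is thus reached by following that field for the signed time $\int\varepsilon\,ds$. This would take less area unless $\varepsilon$ is constant almost everywhere. Changing the sign of $\mathbf J$ if necessary, we have $\mathbf v=\mathbf e$.

By parity, the $\lambda^{D-1}$ coefficient of $\mathbf J$ has the form $q\hat z$. The $\lambda^D$ term of Eq.~(\ref{lax}) is then $\mathbf e'=2q\,\mathbf e\times\hat z$. This says $\vartheta'=-2q$, which is Eq.~(\ref{bz}). Rotating $\lambda\mathbf J$ by $-\vartheta$ about $\hat z$ gives polynomials $(X,Y,Z)$ of the required form that obey Eq.~(\ref{flow}), with $2d=D+1\le2N$. This proves Theorem~\ref{t2}.

For Eq.~(\ref{approx}), take $n_j=1$ and let the $\lambda_j$ be the positive zeros of the Chebyshev polynomial $T_{2N}(\lambda/\Lambda)$. By parity, $\tilde U-U$ vanishes at all $2N$ zeros of $\Pi$. By (b), its derivative of order $2N$ has norm at most $2A^{2N}$ on the real axis. The interpolation remainder formula bounds $\|\tilde U-U\|$ by $2A^{2N}|\Pi|/(2N)!$, and $|\Pi|\le2(\Lambda/2)^{2N}$ on the window.

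\subsection{Reverse engineering from the response}

\emph{An extremal function.} Put $x=\lambda^2$. Consider the real entire functions $F(x)$ with $F(\lambda^2)\in\cE_A$, $F(0)=1$, and $|F(\lambda^2)|\le|f(\lambda)|$ on the window. This class is compact. It contains the function that equals ${\rm Re}[f/f(0)]$ for real $\lambda$. Choose $F$ in the class to minimize $F'(0)$.

This $F$ is not constant, since otherwise $|f|=1$ on the window and $\cos(A\sqrt x)$ would do better. It has order at most $1/2$ and is bounded for $x\ge0$. Thus it has infinitely many zeros $x_k$, and $F'(0)=-\sum_k1/x_k$ by (c).

If a zero $\zeta$ were not positive, we could replace it, and its conjugate if it is not real, by $|\zeta|$. This preserves the type and the value at 0, does not increase $|F|$ for $x\ge0$, and lowers $F'(0)$. By (a) the new function is in the class, which is a contradiction. So $0<x_1\le x_2\le\cdots$.

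Next, suppose that $x_k>\Lambda^2$ and $|F|<1$ on $[x_k,x_{k+1}]$. For small $\epsilon>0$ consider
\beq
F(x)\left[1-\frac{\epsilon x}{(x-x_k)(x-x_{k+1})}\right].
\eeq
Its modulus stays below 1 on a slightly larger interval inside $(\Lambda^2,\infty)$. Elsewhere on $x\ge0$ the bracket lies in $[0,1]$. This function is in the class and has a smaller derivative at 0, which is again a contradiction. Hence the zeros beyond $\Lambda^2$ are simple, and $|F|$ reaches 1 between any two of them.

\emph{Pell's equation.} The function $F'/F=\sum_k1/(x-x_k)$ is not real off the real axis. On the axis it is negative below $x_1$ and has negative derivative between its poles. So the zeros of $F'$ are the multiple zeros of $F$, together with one simple zero between each pair of neighboring distinct zeros. We have just seen that $|F|=1$ at all but finitely many of them. Let $Q$ be the monic polynomial whose roots are the exceptions, with multiplicity.

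The function $\Phi=(1-F^2)Q^2/F'^2$ is entire, and it has order less than one. On the imaginary axis $|F|\ge1$ and $|F'/F|\ge|x|/(|x|^2+x_1^2)$. Hence $|\Phi|\le2|QF/F'|^2$ grows at most polynomially there, and $\Phi$ is a polynomial by (c).

For $x>0$ every zero of $1-F^2$ is exactly double and is canceled, so $\Phi>0$. For $x<0$ we have $F>1$, so $\Phi<0$. The zero at $x=0$ is simple. Consequently
\beq
F^2+xR(x)\,C^2=1,\label{pell}
\eeq
where $R$ is monic, positive on the real line and of some even degree $2d$, and $C$ is a real constant multiple of $F'/Q$.

\emph{The sweep.} Start Eq.~(\ref{flow}) from Eq.~(\ref{seed}), so that $\Gamma^2=R$, and define
\beq
M=F-i\lambda C\,\Gamma(0),\qquad E=F+i\lambda Cr.
\eeq
The matrix $M$ is entire in $\lambda$, and $\det M=1$ by Eq.~(\ref{pell}). For large $|\lambda|$, $E$ is analytic and grows at most exponentially. It satisfies $E(\lambda)E(-\lambda)=1$, so it has no zeros there. Thus $E=c\lambda^le^{iA'\lambda}[1+O(1/\lambda)]$ for some constants $c,A'$ and integer $l$.

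Since $|E|=1$ on the real axis, $A'$ is real and $l=0$. The relation $E(\lambda)E(-\lambda)=1$ gives $c=\pm1$. Choose the sign of $C$ so that $A'\ge0$. Then $F=(E+1/E)/2$ has type exactly $A'$ in $\lambda$. It is not constant, so $0<A'\le A$.

With $E=e^{i\theta}$ we have $M=S(0)e^{-i\theta\sigma_x}S(0)^{-1}$. By Eqs.~(\ref{evol}) and (\ref{large}),
\beq
V(A',\lambda)M^{-1}=S(A')\,e^{i(\theta-\Theta)\sigma_x}S(0)^{-1}\to c
\eeq
as $|\lambda|\to\infty$. The left side is entire, so Liouville's theorem gives $V(A',\lambda)=\pm M$. This proves Eqs.~(\ref{dominate}) and (\ref{mono}). Since $M$ commutes with $\Gamma(0)$, we also have $\Gamma(A')=\Gamma(0)$, and the sweep is periodic.

Finally, on the real axis $\cos\theta=F$ and $\sin\theta=\lambda Cr$, and we may take $\theta(0)=0$. Differentiating gives $d\theta/d\lambda=-2F'/(Cr)$, which is a constant multiple of $Q/r$. It tends to $A'$ at infinity, so $Q$ has degree $d$ and Eq.~(\ref{theta}) follows. This proves Theorem~\ref{t3}.

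\subsection{Optimal passage}

\emph{Existence.} Let $A$ be the least number for which some $A$-admissible $f$ vanishes to order $n$ at $\lambda=1$. The minimum exists by (b) and the example $\cos^n(\pi\lambda/2)$. It is positive because $\cE_0$ contains only constants. Admissibility of $u_{11}$ gives $A_n\ge A$. Theorem~\ref{t3} with $\Lambda=1$ then gives $A_n=A=A'$. Let $F_n$ be the function $F$ constructed in its proof.

Let $\zeta$ be the smallest zero of $F_n/(x-1)^n$. We claim that $\zeta>1$ and that $|F_n|$ reaches 1 in $(1,\zeta)$. If not, then $|F_n|<1$ on $[1,\max(1,\zeta)+\delta]$ for some $\delta>0$. For small $\epsilon>0$, the function
\beq
\tilde F=F_n\,[1-\epsilon/(x-\zeta)]
\eeq
is then bounded by 1 on $x\ge1$, vanishes to order $n$ at 1, and has $\tilde F(0)>1$. Let $x_0$ be the largest point of $(0,1)$ with $|\tilde F|=1$. The function $\tilde F(x_0+(1-x_0)\lambda^2)$ is $A\sqrt{1-x_0}$-admissible and has the required zero, contrary to the minimality of $A$.

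The claim shows that $Q=(x-1)^{n-1}$ and that $F_n>0$ on $[0,1)$. Hence $(A_n,R)$ has the properties stated in Theorem~\ref{t4}.

\emph{Uniqueness.} Let $(A,R)$ be any pair with those properties, and put $F(\lambda^2)=\cos\theta$. Near infinity $\theta=A\lambda+\theta_\infty+O(1/\lambda)$, and $\theta_\infty$ is a multiple of $\pi$ because $\cos\theta$ is even. So $F$ is $A$-admissible and has type exactly $A$. Its smallest zero is $x=1$, of order $n$, and hence $A\ge A_n$.

The other zeros of $F$ are simple, since $d\theta/d\lambda>0$ for $\lambda>1$. As before, the zeros of $F'$ are $x=1$, of order $n-1$, and simple zeros $\xi_k>1$. At these, $|F(\xi_k)|=1$ and $F(\xi_k)F''(\xi_k)<0$.

Let $\tilde F(\lambda^2)\in\cE_A$ vanish to order $n$ at 1. The function $g=\tilde F/[(x-1)F']$ has poles only at the $\xi_k$. On the circles $|\lambda|=(j+\frac12)\pi/A$ with $j$ a large integer, $|\sin\theta|$ is at least a constant times $e^{A|{\rm Im}\,\lambda|}$. Therefore $g=O(1/|\lambda|)$ on them, and the residue theorem for $g(x)/x$ gives
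\bea
\tilde F(0)&=&\sum_kw_k\,F(\xi_k)\tilde F(\xi_k),\nn\\
w_k&=&\frac{|F'(0)|}{\xi_k(\xi_k-1)|F''(\xi_k)|}>0.
\eea
The choice $\tilde F=F$ shows that $\sum_kw_k=1$. If $\tilde F(0)=1$, it follows that $\tilde F(\xi_k)=F(\xi_k)$ for all $k$. Then $(\tilde F-F)/[(x-1)F']$ is entire and tends to zero on the circles, so $\tilde F=F$.

Applied to $F_n$, this gives $F=F_n$, which determines $A=A_n$ and $R$. Applied to $u_{11}/u_{11}(0)$, it shows that all optimal drives have the same $P$.

\emph{Lower bound.} We show that an even $f\in\cE_A$ with a zero of order $k$ at 1 satisfies
\beq
|f(\lambda)|\le\exp[2k\,\eta(A/2k)],\qquad0\le\lambda\le1.\label{PL}
\eeq
The argument is the usual maximum-principle estimate of weighted approximation theory \cite{SaffTotik}. By (a), $g(z)=f(\sqrt{1+z^2})$ lies in $\cE_A$. It vanishes to order $2k$ at 0. Put $c=2k/A$, cut the plane along the real rays $|z|\ge c$, and let $\rho=\sqrt{c^2-z^2}$ with ${\rm Re}\,\rho>0$. Since ${\rm Re}\,\rho\ge|{\rm Im}\,z|$, the function
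\beq
g(z)\,e^{-A\rho}\,[(c+\rho)/z]^{2k}
\eeq
is analytic and bounded in the cut plane. Its modulus is at most 1 on the cuts, and hence everywhere. At $z=iy$ with $0<y\le1$, this reads $|g(iy)|\le\exp[2k\,\eta(Ay/2k)]$. Equation~(\ref{PL}) follows because $\eta'(y)=\sqrt{1+y^2}/y>0$. Taking $k=n$ and $|f(0)|=1$ gives $A_n\ge2Ln$.

\emph{Upper bound.} Let $m=2n+1$, $\mu=m+1\ge4$ and $A=L\mu$. In terms of the Bessel functions $J_m$ and $I_m$, take
\beq
f(\lambda)=J_m'\big(A\sqrt{\lambda^2-1}\big)\big/J_m'(iA).
\eeq
This function is even, entire and of type $A$, and it has a zero of order $n$ at 1. Also $f(0)=1$, and $|f|\le1$ on $[-1,1]$ because $|J_m'(iy)|=I_m'(y)$ increases with $y>0$. By (a), it remains to prove that $|J_m'(y)|\le I_m'(A)$ for $y\ge0$.

Bessel's equation, formula 10.22.27 of Ref.~\cite{DLMF}, and the Parseval identity $\sum_{j\ge1}j^2J_j^2(y)=y^2/4$ give, in turn,
\bea
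&&y^2J_m'^2+(y^2-m^2)J_m^2=2\int_0^yy'J_m^2(y')\,dy'\nn\\
&&\qquad=4\sum_{k\ge0}(\mu+2k)J_{\mu+2k}^2(y)\le y^2/\mu.
\eea
So $J_m'^2\le1/\mu$ for $y\ge m$. On $(0,m]$, $J_m$ is positive, $yJ_m'$ increases, and $0<yJ_m'\le mJ_m$. Bessel's equation then shows that $J_m''\ge0$ for $y^2\le m(m-1)$. Hence $J_m'(y)\le\sqrt{m/(m-1)}\,J_m'(m)$ on $[0,m]$. Altogether, $|J_m'|\le\sqrt{3/(2\mu)}<1.23/\sqrt\mu$.

On the other side, Amos's inequality \cite{Amos} states that
\beq
\frac{d}{dy}\ln\frac{I_m}{y^m}=\frac{I_{m+1}}{I_m}\ge\frac{y}{\mu+\sqrt{y^2+\mu^2}}.
\eeq
The right side is the derivative of $\mu\eta(y/\mu)-\mu\ln y$. Integrating from 0 to $A$ and using $\eta(L)=0$ gives $I_m(A)\ge(2/L)(\mu/e)^\mu/\mu!$. With $I_m'(A)\ge(m/A)I_m(A)$, $m/\mu\ge3/4$ and Stirling's bound,
\beq
I_m'(A)\ge\frac{3\,e^{-1/48}}{2L^2\sqrt{2\pi\mu}}>\frac{1.33}{\sqrt\mu}.
\eeq
Thus $f$ is $A$-admissible and $A_n\le2L(n+1)$. This completes the proof of Theorem~\ref{t4}.

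\subsection{Gates}

For $U,G\in SU(2)$ we have $\|U-G\|^2=2-{\rm tr}(G^\dagger U)$. The gate condition is therefore equivalent to $\frac12{\rm tr}(G^\dagger U)=1-O((\lambda-1)^{2n})$.

\emph{Lower bound.} For $G=i\sigma_x$, the function $f=\frac12{\rm tr}(G^\dagger U)$ is odd, lies in $\cE_A$, and is real on the real axis. So $f'/A\in\cE_A$ is even and vanishes to order $2n-1$ at 1. Since $f(1)-f(0)=1$, we have $f'=1$ somewhere in $(0,1)$. Equation~(\ref{PL}) and the concavity of $\eta$ give
\beq
-\ln A\le\eta'(L)\,[A-2L(2n-1)].
\eeq
Hence $A\ge4Ln-O(\log n)$.

\emph{Upper bound.} Write ${\rm sinc}\,y=(\sin y)/y$. For an integer $j\ge2$, let $g=F_n(\lambda^2)\,{\rm sinc}^j(3\lambda)$, which lies in $\cE_a$ with $a=A_n+3j$. Define
\beq
f(\lambda)=\frac{\int_0^\lambda(1-\lambda'^2)g^2\,d\lambda'}{\int_0^1(1-\lambda'^2)g^2\,d\lambda'}.
\eeq
This odd function rises to 1 at $\lambda=1$ and decreases afterwards, and $1-f=O((\lambda-1)^{2n})$. By (b), $g\ge1/2$ on $[0,1/(2a)]$, so the denominator is at least $3/(32a)$. Also $\int_1^\infty\lambda^2g^2\,d\lambda\le9^{-j}$. Choose $j=O(\log n)$ with $9^{-j}\le3/(16a)$. Then $|f|\le1$ on the real axis, and $f\in\cE_A$ with $A=2a=4Ln+O(\log n)$.

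To realize $f$, we use Theorems 3 and 5 of Ref.~\cite{GSLW} in the following form. Let $K$ be even, and let $\alpha_1(y)$ and $\alpha_2(y)$ be a real cosine and a real sine polynomial with even frequencies at most $K$ and $\alpha_1^2+\alpha_2^2\le1$. Then some product of $K$ factors $e^{iy\sigma_x}$, interleaved with $y$-independent $z$ rotations, has ${\rm Re}\,u_{11}=\alpha_1$ and ${\rm Im}\,u_{21}=\alpha_2$.

For $\delta>0$, form Levitan's periodization
\beq
f_\delta(\lambda)=\sum_{l=-\infty}^\infty f(\lambda+l\pi/\delta)\,{\rm sinc}^2(\delta\lambda+l\pi).
\eeq
By Poisson summation and the Paley-Wiener theorem, this is a sine polynomial in $y=\delta\lambda$ with even frequencies at most $A/\delta+2$. The weights sum to 1, so $|f_\delta|\le1$ on the real axis, and $f_\delta\to f$ there as $\delta\to0$.

For any angle $\gamma$, take $\alpha_1=\cos\gamma$ and $\alpha_2=f_\delta\sin\gamma$. The resulting product is a drive of area at most $A+2\delta$. By compactness, there is a limiting drive of area at most $A$ with ${\rm Re}\,u_{11}=\cos\gamma$ and ${\rm Im}\,u_{21}=f\sin\gamma$. For $G=e^{i\gamma\sigma_x}$ it satisfies
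\beq
\tfrac12{\rm tr}(G^\dagger U)=1-(1-f)\sin^2\gamma,
\eeq
as required. Every gate has this form up to $z$ rotations on either side. Theorem~\ref{t2}, with $\lambda_1=1$ and $N=n$, shows that the minimum is attained by a polynomial sweep. This proves Theorem~\ref{t5}.

\end{document}
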